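\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Oo}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbf D}
\newcommand{\bdelta}{\boldsymbol\delta}
\newcommand{\bTheta}{\boldsymbol\Theta}
\newcommand{\dR}{d_{dR}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Wit}{Wit}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Obs}{Obs}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
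\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of Costello's theorem on the Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fix a compact connected complex manifold $X$ of dimension $n$, and an elliptic curve $E=\C/\Lambda$ with volume form $\omega=dz$. The Witten class \cite{Wit87} is the element of $\bigoplus_i H^i(X,\Omega^i_X)$ with logarithm
\begin{equation}\label{wit}
\log\Wit=\sum_{k\ge2}\frac{(2k-1)!}{(2\pi i)^{2k}}\,E_{2k}\,\ch_{2k}(TX),
\qquad E_{2k}=\sum_{\lambda\in\Lambda\setminus0}\lambda^{-2k}.
\end{equation}
Its integral over $X$ is the Witten genus. Costello \cite{Cos11a} obtained this class from holomorphic Chern--Simons theory, also called the curved $\beta\gamma$ system. This is a theory of nearly constant maps from a Riemann surface to $T^*X$.

\begin{theorem*}[Costello]
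Quantizations of this theory on $\C$ which are invariant under $\C^\times\times\Aff(\C)$ correspond, up to homotopy, to trivializations of $\ch_2(TX)\in H^2(X,\Omega^2_{cl})$. Each of them descends to $E$. The resulting projective volume form on $T[-1]X$ integrates a class $\alpha$ to $\int_X[\Wit\cdot\alpha]_n$.
\end{theorem*}

In this paper I give a short proof of this theorem in its original generality. The target is any $L_\infty$ space, the classification is an equivalence of simplicial sets, and the complex of observables on $E$ is determined. Section \ref{main} has the precise statements.

\subsection{}
The proof starts from a change of variables. Let $N$ be the nonlinear term in the equation of motion, $M=N'$ its derivative, $K_t$ the heat operator, and $P_t$ the propagator up to scale $t$. Write the field at scale $t$ as
$$\gamma=\phi+P_tN(\phi).$$
In the variable $\phi$, the renormalization group equation and the quantum master equation become one linear equation for the one-loop term $F$:
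$$(\delta+d_t)F=\STr\big((K_t-dt\,\dot P_t)\,M(1+P_tM)^{-1}\big).$$
Here $\delta$ is the classical Chevalley--Eilenberg differential. The right side is the trace of a smoothing operator, so it needs no regularization. It is closed, and by scaling it is bounded as $t\to0$. We can therefore integrate it from $t=0$.

What remains is a condition on the constant of integration, and this condition is a trivialization of $\ch_2$. On $E$, the integral from $0$ to $\infty$ produces \eqref{wit}.

\subsection{}
The proof in \cite{Cos11a} uses the theory of counterterms, the obstruction theory, and the $D$-module description of local functionals, all from \cite{Cos11b}. It then estimates wheel graphs as an ultraviolet cutoff is removed, once for finiteness and again for the anomaly. None of these steps occurs here, and I take only definitions from those two works. The small-scale analysis consists of Taylor's theorem, Poisson summation and one Gaussian integral. We also get slightly more: the anomaly equals an explicit multiple of $\ch_2$ as a cochain, and the equivalence is an explicit deformation retraction.

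\subsection{}
Gorbounov, Gwilliam and Williams \cite{GGW20} gave a second construction for complex manifolds, by quantizing with target a formal disc and applying Gelfand--Kazhdan descent. General finiteness theorems were proved by Li \cite{Li16} for chiral theories and by Williams \cite{Wil18} for holomorphic theories at one loop. Li also translates the master equation into a vertex algebra, and Gui and Li \cite{GL21} relate the Witten genus to a trace on chiral homology. These works prove much else besides, and they rest on the analysis of Feynman integrals that is avoided here.

\subsection{}
The ingredients of the argument have earlier sources. The change of variables is Kuranishi's map \cite{Kur65}, with a truncated Green operator. In physical terms it is the passage to the one-particle irreducible action, and the two components of the equation for $F$ are cases of the equations of Wetterich \cite{Wet93} and Ellwanger \cite{Ell94}. Mn\"ev \cite{Mne06} describes the effective action of a $BF$ theory as a vector field with an invariant measure. The view of the renormalization group flow as a homotopy is Costello's; see also \cite{JPZ26}. The closed form above is modelled on the transgression formulas of index theory \cite{BF86}, and Rabinovich \cite{Rab17} treats fermionic anomalies by heat kernels in Costello's formalism. The use of the $\C^\times$ symmetry, the transgression of closed $2$-forms, and the Fourier evaluation of the Eisenstein series are as in \cite{Cos11a}.

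\subsection{}
Part I fixes notation for the target. In Part II, sections \ref{fields} and \ref{main} contain the definitions and statements. Section \ref{change} derives the equation for $F$, and section \ref{small} solves it. Sections \ref{complex} and \ref{anomaly} complete the classification, and section \ref{witten} treats the elliptic curve.

\section*{\Large Part I: $L_\infty$ spaces}

\section{Forms and characteristic classes}

Let $X$ be a manifold, $A=\Omega^*_X$ its complex de Rham algebra, and $\I=\Omega_X^{>0}$. An \emph{$L_\infty$ space} is given by a curved $L_\infty$ algebra $\g$ over $A$, locally free of finite rank, with $l_0\in\I\g$. Put $V=\g[1]$. The ringed space $B\g$ has structure sheaf $\Oo=C^*(\g)=\widehat{\operatorname{Sym}}_AV^\vee$, with differential $d$.

Everything below is a sheaf on $X$. All arguments apply unchanged when $A$ is replaced by $\Omega^*_{X\times\triangle^j}$, and this is how simplices are treated.

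\subsection{}
Signs follow the Koszul rule. We write functions in terms of the tautological element $x\in\Oo\otimes_AV$, which has degree $0$. The derivative $u'$ of a map $u$ is defined by $u(x+v)=u(x)+u'(x)v+O(v^2)$ for $v$ of degree $0$. Put
$$\nabla=l_1,\qquad R=\nabla^2,\qquad N(x)=l_0+\sum_{k\ge2}\tfrac1{k!}l_k(x,\dots,x),\qquad m=N'(x).$$
Then $\nabla$ is a connection on $V$, the operator $R$ is even and $A$-linear, and $N$ and $m$ are odd. We have
\begin{equation}\label{mc}
(d+\nabla)x=-N(x),\qquad (d+\nabla)N(x)=-Rx,\qquad (d+\nabla+m)^2=0.
\end{equation}
The first identity defines $d$. The second follows from it because $(d+\nabla)^2=R$. The third is the derivative of the second, and says that $d+\nabla+m$ is the differential of the tangent complex.

\subsection{}
Let $\Omega^{-*}(B\g)=C^*(\C[\eps]\otimes\g)$, where $\eps$ has degree $1$. Its tautological element is $x+\eps\,\dR x$. Here the de Rham differential $\dR$ is $A$-linear, has degree $-1$, and anticommutes with $d$. Contraction with the Euler vector field shows that $\dR$ is exact in positive form degrees. Hence
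\begin{equation}\label{poincare}
\dR:\Omega^1/\dR\Oo\longrightarrow\Omega^2_{cl}
\end{equation}
is an isomorphism.

The Atiyah class of the tangent complex, and its Chern character, are
$$\At=[\dR,\,d+\nabla+m]=\dR m,\qquad \ch_k=\frac{\str(\At^k)}{k!\,(2\pi i)^k}.$$
The forms $\ch_k$ have degree $0$ and are killed by $d$ and $\dR$. Formula \eqref{wit} now defines $\log\Wit\in\Omega^{-*}(B\g)$.

A \emph{trivialization} of $\ch_2$ is a global section $B$ of $\Omega^2_{cl}$, of degree $-1$, with $dB=\ch_2$. Trivializations form a simplicial set. The sheaves involved are fine, so global sections agree with derived global sections.

The formal cotangent bundle is $T^*B\g=B(\g\ltimes\g^\vee[-2])$. If $\pi$ is its Poisson tensor, then $L_\pi=[\dR,\iota_\pi]$ is a Batalin--Vilkovisky operator on $\Omega^{-*}(T^*B\g)$. We write $\{-,-\}$ for its bracket. Both vanish on the subalgebra $\Omega^{-*}(B\g)$.

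\subsection{}\label{jets}
For a complex manifold, $\g$ is defined by taking $\Oo$ to be the de Rham complex of the bundle of jets of holomorphic functions. By the Poincar\'e lemma for jets, the complexes above then resolve the corresponding sheaves of holomorphic forms on $X$, and on the completion $\widehat T^*X$ of $T^*X$ along the zero section. This is compatible with $\dR$ and $L_\pi$, and $\At$ represents the usual Atiyah class; compare \cite{Kap99}. We use this only to specialize the theorems to complex manifolds.

\section*{\Large Part II: Holomorphic Chern--Simons theory}

\section{Fields and quantizations}\label{fields}

Let $\Sigma$ be $\C$ or $E$. Put $\theta=d\bar z$ and $\V=\Omega^{0,*}(\Sigma)\otimes V$. The fields are $\gamma\in\V$ and $\beta\in\Omega^{0,*}(\Sigma)\otimes V^\vee$. We regard $\beta$ as the odd functional $\beta(u)=\int dz\wedge\langle\beta,u\rangle$ on $\V$. The kinetic operator and the interaction are
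$$Q=\dbar+\nabla,\qquad I_{hCS}=\beta(N(\gamma)).$$

\subsection{}
We use the plane waves $e_\xi=\exp(\xi\bar z-\bar\xi z)$, on which $\partial_{\bar z}=\xi$ and $\partial_z=-\bar\xi$. If $E$ has area $a$, then $e_\xi$ descends to $E$ exactly when $\xi\in\frac\pi a\Lambda$.

The gauge fixing operator is $\dbar^*=-\partial_z\partial_\theta$. The heat operator $K_t$ and the propagator $P=P_t=\int_0^t\dbar^*K_s\,ds$ act on $e_\xi$ by
$$K_t=\kappa_t(\xi)=e^{-t|\xi|^2},\qquad P_t=p_t(\xi)\,\partial_\theta,\qquad p_t(\xi)=\frac{1-e^{-t|\xi|^2}}{\xi}.$$
Let $d_t$ be the de Rham differential in $t$, and put $\K=K_t-dt\,\dot P_t$. Then
\begin{equation}\label{param}
[d_t+Q,P]=1-\K,\qquad P^2=0,
\end{equation}
and $P$, $\K$ and $R$ commute with one another.

\subsection{}
A \emph{functional} is a formal power series in the fields whose coefficients are $A$-valued distributions. The \emph{arity} of a term is its degree in the fields. A translation invariant term of arity $k$ is determined by its \emph{symbol} $w(q_1,\dots,q_k)$. This is its value, per unit area, on plane waves whose momenta $q_j$ sum to zero. The term is local when $w$ is a polynomial.

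On $\C$ we work with translation invariant kernels which decay rapidly away from the diagonal. Equivalently, $w$ is smooth and all its derivatives have polynomial growth.\footnote{Requiring Gaussian decay would change nothing. We find all solutions in the larger class, and they are assembled from heat kernels.} A family has a \emph{local expansion} if $w_t\sim\sum_jt^jw^{(j)}$ as $t\to0$, with each $w^{(j)}$ a polynomial. Remainders are estimated up to a polynomial factor in $q$; on $\C$, so are their $q$-derivatives.

If an operator $T$ acts on $e_\xi$ by a rapidly decreasing matrix $T(\xi)$, its supertrace per unit area is
\begin{equation}\label{trace}
\frac1{\pi^2}\int\str T(\xi)\,d^2\xi\quad\text{on }\C,\qquad
\frac1a\sum_{\xi\in\frac\pi a\Lambda}\str T(\xi)\quad\text{on }E.
\end{equation}
Both measures are translation invariant, so $\STr$ vanishes on graded commutators. Every trace below contains a factor $K_t$ or $\dot P_t$, and therefore converges.

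\subsection{}
An operator $T$ on $\V$ induces a derivation $\Ll_T$ of functionals, with $\Ll_T\gamma=-T\gamma$ and the dual action on $\beta$. For odd $T$ this means that $\Ll_T\beta(u)=-\beta((\Ll_T+T)u)$.

For an even smoothing operator $K$, let $\Delta_K$ be the second order operator which contracts a $\beta$ with a $\gamma$ through $K$. Put
$$\{f,g\}_K=\Delta_K(fg)-(\Delta_Kf)g-(-1)^{|f|}f\Delta_Kg.$$
Our normalization is that, for $u=u(\gamma)$,
\begin{equation}\label{bv}
\Delta_K\beta(u)=-\STr(Ku'),\qquad \{\beta(u),\gamma\}_K=-Ku.
\end{equation}
In finite dimensions this reads $\Delta_1=-\sum\partial_{\gamma^i}\partial_{\beta_i}$. Finally, put $Q_t=Q-RP_t$.

\begin{definition}
A \emph{quantization} is a smooth family $I[t]$, $t>0$, of degree $0$ functionals modulo constants. It is a power series in $\hbar$, is at least cubic modulo $\hbar$ and $\I$, and satisfies three conditions.
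\begin{enumerate}
\item[(Q1)] $(d_t+\Ll_{Q_t})I+\frac12\{I,I\}_\K+\hbar\Delta_\K I=\beta(R\gamma)$.
\item[(Q2)] As $t\to0$, $I[t]$ has an asymptotic expansion in local functionals.
\item[(Q3)] Modulo $\hbar$, $I[t]\to I_{hCS}$ as $t\to0$.
\end{enumerate}
Quantizations over $\Omega^*_{X\times\triangle^j}$ are the $j$-simplices of a simplicial set.
\end{definition}

The part of (Q1) without $dt$ is the quantum master equation. Writing $\Delta_{dt\,\dot P}=dt\,\partial_{\dot P}$, the other part is $\partial_te^{I/\hbar}=\hbar\,\partial_{\dot P}e^{I/\hbar}$. This is the renormalization group equation in differential form.

When $R=0$, this is the definition in \cite{Cos11a}. When $R\ne0$, the two terms containing $R$ are necessary, although they are omitted there: the classical master equation already has $\beta(R\gamma)$ on its right side. They were introduced in \cite{LL16}; see also \cite[Lemma 3.4]{GW17}.

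By \eqref{param}, $d_t+Q_t$ commutes with $\K$ and has square $R\K$. Also $\Ll_{R\K}=\{\beta(R\gamma),-\}_\K$. So the usual Batalin--Vilkovisky identity turns (Q1) into
\begin{equation}\label{flat}
\big(d_t+\Ll_{Q_t}+\{I,-\}_\K+\hbar\Delta_\K\big)^2=0.
\end{equation}
Let $\widehat Q_t$ be the part of this operator without $dt$. The complex $\Obs_t$ of \emph{observables} on $E$ consists of all power series in the fields and $\hbar$, with differential $\widehat Q_t$.

\subsection{}
The group $\C^\times$ acts with weight one on $\beta$ and on $\hbar$, and invariance means that $I$ has weight one. Equivalently,
$$I=I^{(0)}+\hbar I^{(1)},$$
where $I^{(0)}$ is linear in $\beta$ and $I^{(1)}$ is independent of $\beta$.

The group $\Aff(\C)$ acts on $\gamma$ by pull-back, and dually on $\beta$. A family is invariant if, for each map $g(z)=cz+b$, the value of $I[t]$ on the pulled-back fields is the value of $I[|c|^2t]$ on the original fields. Since $P_tg^*=g^*P_{|c|^2t}$, this is compatible with (Q1).

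\section{Main theorem}\label{main}

Let $(X,\g)$ be any $L_\infty$ space.

\begin{theorem}\label{one}
The simplicial set of trivializations of $\ch_2$ embeds, as a strong deformation retract, in the simplicial set of $\C^\times\times\Aff(\C)$-invariant quantizations on $\C$. In particular, the two are weakly equivalent.
\end{theorem}

The harmonic fields on $E$ form the space $\Hh=\C[\eps]\otimes(V\oplus V^\vee)$. We take $\eps=d\bar z/4\pi a$, so that $\int_E\omega\wedge\eps=(2\pi i)^{-1}$.\footnote{In \cite{Cos11a} the constant is $(\pi i)^{-1}$, and the final computation uses $2\partial_z$ in place of $\partial_z$.} Functionals on $\Hh$ are then identified with $\Omega^{-*}(T^*B\g)$.

\begin{theorem}\label{two}
An invariant quantization on $\C$ descends to $E$: there is a unique $\C^\times$-invariant quantization on $E$ with the same expansion as $t\to0$. It has the following properties.
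\begin{enumerate}
\item It extends to $t=\infty$, and $I^{(1)}[\infty]|_\Hh=\log\Wit+c\,\ch_2$ for a number $c$ depending only on $\Lambda$.
\item The complexes $\Obs_t$, for $0<t\le\infty$, are isomorphic.
\item There is a quasi-isomorphism, preserving products and brackets,
$$\Obs_\infty\longrightarrow\Big(\Omega^{-*}(T^*B\g)[[\hbar]],\ d+\hbar L_\pi+\hbar\{\log\Wit,-\}\Big).$$
It agrees with restriction to $\Hh$ modulo $\hbar$, and also on functionals of $\gamma$ alone.
\end{enumerate}
\end{theorem}

Invert $\hbar$ in the last complex. By definition, integration against the projective volume form is the map induced on $H^0$ by the inclusion of $\Omega^{-*}(B\g)$ in the result.

\begin{corollary}\label{three}
For a compact connected complex manifold of dimension $n$, the target of this map is a line over $\C((\hbar))$. Up to a nonzero scalar, the map sends $\alpha\in\bigoplus_iH^i(X,\Omega^i_X)$ to $\int_X[\Wit\cdot\alpha]_n$.
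\end{corollary}

\section{A change of variables}\label{change}

In this section $\Sigma$ is $\C$ or $E$. Let $\phi\in\V$ be a new field, and put
$$\gamma=\Phi_t(\phi)=\phi+P_tN(\phi).$$
Since $P$ kills the constant $l_0$, we have $\Phi_t(\phi)=\phi+O(\phi^2)$. So $\Phi_t$ is formally invertible. Define
$$\nu(\gamma)=N(\phi),\qquad M=N'(\phi),\qquad G=\nu'=M(1+PM)^{-1},\qquad \bTheta=\STr(\K G).$$
As $M=O(\phi)$, these expressions are finite sums in each arity.

Let $\delta$ be the Chevalley--Eilenberg differential of $\Omega^{0,*}(\Sigma)\otimes\g$, acting on functionals of $\phi$. Put $\bdelta=\delta+d_t$, where this $d_t$ is taken at fixed $\phi$, and put $\D=\bdelta+Q$. Then \eqref{mc} and \eqref{param} give
\begin{equation}\label{rules}
\D\phi=-\nu,\qquad \D\nu=-R\phi,\qquad [\D,M]=-M^2-R,\qquad [\D,P]=1-\K.
\end{equation}

\begin{proposition}\label{linear}
The $\C^\times$-invariant solutions of \textup{(Q1)} and \textup{(Q3)} are the families
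$$I[t]=\beta(\nu(\gamma))+\hbar F_t(\phi)\qquad\text{with}\qquad\bdelta F=\bTheta.$$
Such a family has a local expansion, or is $\Aff(\C)$-invariant, exactly when $F$ has the same property.
\end{proposition}

\begin{proof}
By \eqref{rules} and the identity $P\phi=P\gamma$,
$$\D\gamma=-\nu+(1-\K)\nu+PR\phi=-\K\nu+RP\gamma.$$
That is, $\bdelta\gamma=-Q_t\gamma-\K\nu$. Comparing with \eqref{bv}, we see that on functionals of $\gamma$ and $t$,
\begin{equation}\label{key}
\bdelta=d_t+\Ll_{Q_t}+\{\beta(\nu),-\}_\K ,
\end{equation}
where the right side is computed at fixed $\gamma$.

Take $I^{(0)}=\beta(\nu)$. By \eqref{key}, the $\hbar^0$ term on the left of (Q1) is
$$-\beta\big((\bdelta+Q_t)\nu\big)=\beta(R\phi+RP\nu)=\beta(R\gamma),$$
as required. By \eqref{key} and \eqref{bv}, the $\hbar^1$ term is $\bdelta I^{(1)}-\STr(\K G)$. The $\hbar^2$ term vanishes, because $I^{(1)}$ does not involve $\beta$.

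The operator $P_t$ has an expansion in differential operators, beginning at order $t$. Hence $\Phi_t^{\pm1}$ have such expansions, beginning with the identity. They are also $\Aff(\C)$-equivariant. This gives (Q3) and the last assertion.

It remains to see that $I^{(0)}$ is unique. Let $\beta(\tilde\nu)$ be another solution modulo $\hbar$. The $dt$ part of (Q1) reads $\partial_t\tilde\nu=-\tilde\nu'\dot P\tilde\nu$. So the difference $e=\tilde\nu-\nu$ satisfies
$$\dot e=-e'\dot P\nu-\tilde\nu'\dot Pe.$$
Now $\dot P\nu=O(\gamma^2)$, and $\tilde\nu'(0)\equiv0$ modulo $\I$. Thus the leading term of $e$, ordered first by arity and then by powers of $\I$, is independent of $t$. It tends to zero by (Q3), so $e=0$.
\end{proof}

\begin{lemma}\label{closed}
$\bdelta\bTheta=0$.
\end{lemma}

\begin{proof}
By \eqref{rules}, $[\D,1+PM]=(1+PM)M-\K M+PR$. Since $(1+PM)^{-1}=1-PG$, the Leibniz rule gives
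$$[\D,G]=-G\K G-(1-GP)R(1-PG)=-G\K G-R+GPR+RPG,$$
where we used $PRP=0$. Also $[\D,\K]=0$. Therefore
$$\bdelta\bTheta=-\STr\big((\K G)^2\big)-\STr(\K R)+\STr[\K G,PR].$$
The operator $\K G$ is odd, so the first and last terms are traces of graded commutators. The middle term is a constant, and we work modulo constants.
\end{proof}

\section{Small scales}\label{small}

In sections \ref{small}--\ref{anomaly}, $\Sigma=\C$. Pull-back along $z\mapsto\bar uz$ multiplies momenta and $\theta$ by $u$, and areas by $|u|^2$. So consider the component of a family of functionals of $\phi$ in which exactly $r$ arguments are $(0,1)$-forms. It is $\Aff(\C)$-invariant exactly when its symbol satisfies
\begin{equation}\label{scale}
w_{|u|^2t}(q)=|u|^{-2}u^r\,w_t(uq)\qquad(u\in\C^\times).
\end{equation}

\begin{lemma}\label{taylor}
If \eqref{scale} holds, then
$$w_t\sim\sum_{j\ge0}t^{\,r+j-1}w^{(j)},$$
where $w^{(j)}$ is the part of the Taylor series of $w_1$ of bidegree $(j,r+j)$ in $(q,\bar q)$. If $w_t$ is independent of $t$, it is a polynomial of bidegree $(1-r,1)$.
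\end{lemma}

\begin{proof}
Taking $|u|=1$ shows that no other bidegrees occur in the Taylor series. Taking $u=\sqrt t$ gives $w_t(q)=t^{r/2-1}w_1(\sqrt t\,q)$, and we apply Taylor's theorem. If $w_t$ is independent of $t$, it must equal the coefficient of $t^0$.
\end{proof}

Write $\bTheta=\Theta_t-dt\,U_t$ and $M=M_0+\theta M_1$. Expand $G=\sum_{k\ge1}(-1)^{k-1}M(PM)^{k-1}$ and take the trace over $\C[\theta]$. We have $\partial_\theta^2=0$, while $\partial_\theta\theta$ and $\theta\partial_\theta$ are projections of supertrace $1$ and $-1$. This leaves
\begin{align}
U_t&=\sum_{k\ge1}(-1)^{k-1}\STr\big(\dot p_tM_1(p_tM_1)^{k-1}\big),\label{U}\\
\Theta_t&=\sum_{k\ge1}(-1)^{k-1}\Big[\STr\big(\kappa_tM_0(p_tM_1)^{k-1}\big)-\STr\big(\kappa_t(M_1p_t)^{k-1}M_0\big)\Big],\label{Theta}
\end{align}
where the traces are now over $V$-valued functions.

\begin{proposition}\label{bounded}
Both $U_t$ and $\Theta_t$ have local expansions with no negative powers of $t$. Only the term $k=2$ of \eqref{Theta} contributes to $\Theta_0=\lim_{t\to0}\Theta_t$.
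\end{proposition}

\begin{proof}
The terms with $k=1$ vanish: in \eqref{U} because $\dot p_t$ is an odd function of $\xi$, and in \eqref{Theta} by cancellation.

Now regard the $k$th term of $\Theta_t$, or of $tU_t$, as a functional of $M_0$ and $M_1$. Its symbol is a matrix trace multiplied by an integral
\begin{equation}\label{wheel}
\frac1{\pi^2}\int f_t(\xi)\prod_{j=1}^{k-1}p_t(\xi+q_1+\dots+q_j)\,d^2\xi,
\qquad f_t=\kappa_t\ \text{ or }\ t\dot p_t .
\end{equation}
The function $f_1$ is Schwartz, and $p_1$ is smooth with all derivatives bounded. So for $t=1$ the integral is a smooth function of $q$ with bounded derivatives.

We have $\kappa_{|u|^2t}(\xi)=\kappa_t(u\xi)$ and $p_{|u|^2t}(\xi)=u\,p_t(u\xi)$, and $t\dot p_t$ transforms like $p_t$. Hence \eqref{wheel} satisfies \eqref{scale}, with $r=k-1$ for $\Theta_t$ and $r=k$ for $tU_t$. By Lemma \ref{taylor}, the $k$th terms of $\Theta_t$ and of $U_t$ have local expansions beginning at order $t^{k-2}$. Substituting the pointwise expression $M=N'(\phi)$ preserves this property.
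\end{proof}

We can now define
$$W_t=-\int_0^tU_s\,ds.$$
This family is $\Aff(\C)$-invariant and has a local expansion. The $dt$ part of Lemma \ref{closed} says that $\dot\Theta_t=-\delta U_t$. Integrating gives $\delta W_t=\Theta_t-\Theta_0$, that is,
\begin{equation}\label{W}
\bdelta W=\bTheta-\Theta_0.
\end{equation}

Let $(\Cc,\delta)$ be the complex of $\Aff(\C)$-invariant functionals of $\phi$, modulo constants, which are independent of $t$. They are all local, by Lemma \ref{taylor}. Writing $F=W+J$ in Proposition \ref{linear}, we obtain the following.

\begin{corollary}\label{J}
The simplicial set of invariant quantizations on $\C$ is isomorphic to the simplicial set of elements $J\in\Cc$ of degree $0$ with $\delta J=\Theta_0$. \qed
\end{corollary}

\section{The complex of invariant functionals}\label{complex}

By Lemma \ref{taylor}, $\Cc=\Cc_0\oplus\Cc_1$, where $\Cc_r$ consists of the symbols of bidegree $(1-r,1)$ with $r$ arguments of type $(0,1)$. The term of $\delta$ coming from $\dbar$ is a map $\delta'':\Cc_1\to\Cc_0$. The remaining terms preserve $r$.

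Define $\tau:\Omega^1(B\g)\to\Cc_1$ by contracting with $\partial_z\phi$ and integrating:
$$\tau(f\,\dR g)=(-1)^{|f|}\int\partial_\theta\big(f(\phi)\,\partial_zg(\phi)\big)\,d^2z .$$
This kills exact forms. Moreover $\delta\tau=\tau d$. Indeed, evaluation at $\phi$ takes $d$ to $\delta+\dbar$, and the integral of a $\dbar$-exact term vanishes. Using \eqref{poincare}, we get a map
$$\sigma=\tau\circ\dR^{-1}:\Omega^2_{cl}\to\Cc_1,\qquad\delta\sigma=-\sigma d.$$

\begin{proposition}\label{exact}
The sequence
$$0\longrightarrow\Omega^2_{cl}\xrightarrow{\ \sigma\ }\Cc_1\xrightarrow{\ \delta''\ }\Cc_0\longrightarrow0$$
is exact, and $\delta''$ has an $A$-linear right inverse $s$.
\end{proposition}

\begin{proof}
Fix the arity $k$, and put $T=(V^\vee)^{\otimes k}$. We use twice the split exact sequence of representations of $S_k$
$$0\longrightarrow\C\longrightarrow\C^k\longrightarrow Z\longrightarrow0,$$
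in which $\C$ is the diagonal. The linear functions of $q$ on the hyperplane $\sum q_j=0$ form a copy of $Z$. Those of $\bar q$ form a second copy $\bar Z$.

Evaluate functionals on the waves $(1+\theta\eta_j)e_{q_j}v_j$, where $\eta_1,\dots,\eta_k$ are odd parameters. The $\eta_j$ span a copy of $\C^k$. Up to a shift, this identifies
$$\Cc_1=(\C^k\otimes\bar Z\otimes T)^{S_k},\qquad\Cc_0=(Z\otimes\bar Z\otimes T)^{S_k}.$$
Up to sign, $\delta''$ is the substitution $\eta_j\mapsto q_j$, which is the projection $\C^k\to Z$. So $\delta''$ is split surjective, and its kernel is $(\sum\eta_j)\otimes(\bar Z\otimes T)^{S_k}$.

On the other hand, the $1$-forms of arity $k$ are $(\C^k\otimes T)^{S_k}$, where the $j$th basis vector indicates that $\dR x$ is evaluated on the $j$th argument. The exact forms are $(\C\otimes T)^{S_k}$. Up to sign, $\tau$ sends the $j$th basis vector to $(\sum\eta_i)\otimes\bar q_j$. Hence $\tau$ maps $\Omega^1/\dR\Oo=(Z\otimes T)^{S_k}$ isomorphically onto $\ker\delta''$.
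\end{proof}

\section{Calculation of the anomaly}\label{anomaly}

\begin{proposition}\label{ch2}
$\Theta_0=-4\pi\,\sigma(\ch_2)$.
\end{proposition}

\begin{proof}
Put $M_0=Y_0e_{-q}$ and $M_1=Y_1e_q$ in the term $k=2$ of \eqref{Theta}. The resulting symbol is
$$\str(Y_0Y_1)\cdot\frac1{\pi^2}\int\kappa_t(\xi)\big(p_t(\xi-q)-p_t(\xi+q)\big)\,d^2\xi .$$
By Lemma \ref{taylor}, its limit as $t\to0$ is the term linear in $\bar q$ of its value at $t=1$. Since $\partial_{\bar\xi}\,p_1=\kappa_1$, the scalar factor tends to
$$-\frac{2\bar q}{\pi^2}\int e^{-2|\xi|^2}d^2\xi=-\frac{\bar q}\pi .$$
Therefore
$$\Theta_0=\frac1\pi\int\str(M_0\,\partial_zM_1)\,d^2z.$$
Next, $\str(\At^2)=\dR\str(m\,\dR m)$. An integration by parts gives
$$\sigma(\str\At^2)=-\int\partial_\theta\str(M\,\partial_zM)\,d^2z=2\int\str(M_0\,\partial_zM_1)\,d^2z .$$
Finally, $\str\At^2=-8\pi^2\ch_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
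By Corollary \ref{J}, we must describe the solutions $J=J_0+J_1\in\Cc_0\oplus\Cc_1$ of $\delta J=\Theta_0$.

If $J_0=0$, then the $\Cc_0$ component of this equation says that $\delta''J_1=0$. By Proposition \ref{exact}, $J=4\pi\sigma(B)$ for a unique $B$. By Proposition \ref{ch2}, the equation then becomes $dB=\ch_2$. So the trivializations of $\ch_2$ are exactly the solutions with $J_0=0$.

Let $u$ be the coordinate on $\triangle^1$, and recall that $\delta$ includes the de Rham differential of the simplex. The formula
$$J\longmapsto J-\delta(u\,sJ_0)$$
defines a simplicial homotopy through solutions. It is the identity at $u=0$, and it fixes every solution with $J_0=0$. At $u=1$, the $\Cc_0$ component is $J_0-\delta''sJ_0=0$.
\end{proof}

\section{The Witten class}\label{witten}

We now prove Theorem \ref{two}. Fix an invariant quantization on $\C$. Let $J$ be the corresponding local functional, and let $B$ be the trivialization to which it retracts.

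\subsection{}
Formulas \eqref{U} and \eqref{Theta} also hold on $E$, where the integral \eqref{wheel} is replaced by the sum in \eqref{trace}. If $y_t(\xi,q)$ denotes the integrand, Poisson summation writes this sum as
$$\sum_{\lambda\in\Lambda}\frac1{\pi^2}\int y_t(\xi,q)\,e_\xi(\lambda)\,d^2\xi .$$
We have $y_t(\xi,q)=t^{r/2}y_1(\sqrt t\,\xi,\sqrt t\,q)$, and $y_1(\cdot,q)$ is bounded in Schwartz space as $q$ varies. So a term with $\lambda\ne0$ is $O(t^{r/2-1}(\sqrt t/|\lambda|)^j)$ for every $j$, uniformly in $q$. The term $\lambda=0$ is \eqref{wheel}.

Thus $\bTheta$ has the same expansion on $E$ as on $\C$. We may therefore define $W$ on $E$ by the same integral, and \eqref{W} still holds. By Proposition \ref{linear}, $F=W+J$ gives a quantization on $E$ with the required expansion. It is unique, because two solutions $F$ differ by a functional independent of $t$.

\subsection{}
On $E$, the kernel of $\dot P_t$ and all its derivatives decay exponentially as $t\to\infty$. Hence $P_t$, $W_t$ and $I[t]$ converge. The limit $K_\infty$ is the projection onto $\Hh$.

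Take the harmonic field $\phi=x+\eps\,\dR x$. Then $N(\phi)$ is harmonic, so it is killed by $P$, and $\gamma=\phi$. Thus $I^{(0)}[\infty]=I_{hCS}$ on $\Hh$. Also $J(\phi)=0$, since the symbols in $\Cc$ vanish at $q=0$.

Finally $M=m+\eps\At$, so $M_1=\At/4\pi a$ is constant on $E$. Formula \eqref{U} gives
$$I^{(1)}[\infty]\big|_\Hh=W_\infty(\phi)=\sum_{k\ge1}\frac{(-1)^k}{k}\,\frac{s_k\str(\At^k)}{(4\pi a)^k},
\qquad s_k=\int_0^\infty\sum_{\xi\in\frac\pi a\Lambda}\partial_t\big(p_t(\xi)^k\big)\,dt .$$
For odd $k$, the symmetry $\xi\mapsto-\xi$ gives $s_k=0$. The term $k=2$ is a multiple $c\,\ch_2$, whose value we do not need. For even $k\ge4$, we have $\int_0^\infty|\partial_t(p_t^k)|\,dt=|\xi|^{-k}$ when $\xi\ne0$, and $p_t(0)=0$. So we may integrate term by term:
$$s_k=\sum_{\xi\ne0}\xi^{-k}=(a/\pi)^kE_k .$$
The $k$th term is therefore
$$\frac{E_k\str(\At^k)}{k\,(4\pi^2)^k}=\frac{(k-1)!}{(2\pi i)^k}\,E_k\ch_k .$$
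This proves (1).

\subsection{}
Give a term of arity $k$ and order $\hbar^j$ the \emph{weight} $k+3j$. The observables are complete for the resulting filtration. Apart from $\beta(l_0)$, every term of $I[t]$ has weight at least $3$.

The operator in \eqref{flat} has the form $\widehat Q_t+dt\,(\partial_t-\Gamma_t)$, where $\Gamma_t$ is the sum of $\hbar\partial_{\dot P}$ and the bracket with $I$ through $\dot P$. Since $\dot Pl_0=0$, the operator $\Gamma_t$ raises weight. So the equation $\dot f=\Gamma_tf$ is solved, forwards and backwards, by iterated integrals, finitely many in each weight. These converge at $t=\infty$ because $\dot P_t$ decays exponentially. By \eqref{flat}, the solution operators intertwine the differentials $\widehat Q_t$. This proves (2).

\subsection{}
Let $\rho$ denote restriction of functionals to $\Hh$. The kernel of $K_\infty$ lies in $\Hh\otimes\Hh$, and $Q_\infty$ acts on $\Hh$ as $\nabla$. So $\rho$ is a surjective cochain map from $\Obs_\infty$, preserving products and brackets. We identify the differential on its target.

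The operator $\Ll_\nabla+\{I_{hCS},-\}$ on $\Hh$ is the Chevalley--Eilenberg differential of $\C[\eps]\otimes(\g\ltimes\g^\vee[-2])$, which is $d$. Next, $\iota_\pi$ is contraction with $(\eps\otimes\eps)\pi$, and $\dR$ is induced by $\partial/\partial\eps$. So $L_\pi$ is contraction with $\pm(1\otimes\eps-\eps\otimes1)\pi$. Up to a nonzero scalar this tensor is inverse to the pairing on $\Hh$, and is thus the kernel of $K_\infty$. We absorb the scalar in the coordinate on the cotangent fibres, which does not affect $d$. By (1), the differential on the target of $\rho$ is
\begin{equation}\label{target}
d+\hbar L_\pi+\hbar\{\log\Wit+c\,\ch_2,-\}.
\end{equation}

To see that $\ker\rho$ is acyclic, let $P_\infty$ act on the Dolbeault factor of both $\gamma$ and $\beta$, and let $h$ be the induced derivation. It preserves $\ker\rho$. It commutes with $\Delta_{K_\infty}$, because $P_\infty K_\infty=0$. By \eqref{param},
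$$[\widehat Q_\infty,h]=\pm\mathcal N\pm\{hI[\infty],-\}_{K_\infty},$$
where $\mathcal N$ counts the arguments lying in the kernel of $K_\infty$. The operator $\mathcal N$ preserves weight and is invertible on $\ker\rho$. The second term raises weight, because $h\beta(l_0)=0$. So $[\widehat Q_\infty,h]$ is a null-homotopic automorphism of $\ker\rho$. Hence $\rho$ is a quasi-isomorphism.

It remains to remove $c\,\ch_2$ from \eqref{target}. The derivation $b=\hbar\{B,-\}$ has degree $0$. It commutes with $L_\pi$, and with $\{f,-\}$ for every $f\in\Omega^{-*}(B\g)$. It satisfies $[d,b]=-\hbar\{\ch_2,-\}$. So $e^{-cb}$ carries \eqref{target} to the differential in (3). This automorphism is the identity modulo $\hbar$ and on $\Omega^{-*}(B\g)$. Therefore $e^{-cb}\rho$ is the required map, and Theorem \ref{two} is proved. \qed

\subsection{}
We end with the complex manifold case.

\begin{proof}[Proof of Corollary \ref{three}]
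The form $\Wit$ is killed by $d$ and $L_\pi$. So multiplication by $\Wit$ carries the differential in (3) to $d+\hbar L_\pi$, and carries $\alpha$ to $\Wit\cdot\alpha$. By \S\ref{jets}, we may now work with holomorphic forms on $\widehat T^*X$, with differential $\hbar L_\pi$.

Let $*$ be the symplectic star operator, which converts a $j$-form to a $j$-vector using $\pi$ and contracts the result with the Liouville volume form. It is an isomorphism from $j$-forms to $(2n-j)$-forms, and it takes $L_\pi$ to the de Rham differential up to sign \cite{Bry88}. Rescale it in each degree by a sign and a power of $\hbar$. It then identifies our complex with the de Rham complex of $\widehat T^*X$ over $\C((\hbar))$, shifted by $2n$.

Restriction to the zero section is a quasi-isomorphism, by the formal Poincar\'e lemma. So $H^0$ is the line $H^{2n}(X,\C)((\hbar))$. In canonical coordinates $(x^i,y_i)$, and for $S\subset\{1,\dots,n\}$,
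$$*\,dx^S=\pm\,dx^1\cdots dx^n\prod_{i\notin S}dy_i .$$
This restricts to zero unless $|S|=n$, in which case it is $\pm\,dx^S$. Hence the image of $\Wit\cdot\alpha$ is a fixed nonzero multiple of $\int_X[\Wit\cdot\alpha]_n$.
\end{proof}

\begin{thebibliography}{GGW20}

\bibitem[BF86]{BF86} J.-M. Bismut and D. Freed, \textsl{The analysis of elliptic families I}, Comm. Math. Phys. \textbf{106} (1986), 159--176.

\bibitem[Bry88]{Bry88} J.-L. Brylinski, \textsl{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988), 93--114.

\bibitem[Cos11a]{Cos11a} K. Costello, \textsl{A geometric construction of the Witten genus, II}, arXiv:1112.0816.

\bibitem[Cos11b]{Cos11b} K. Costello, \textsl{Renormalization and effective field theory}, American Mathematical Society, 2011.

\bibitem[Ell94]{Ell94} U. Ellwanger, \textsl{Flow equations and BRS invariance for Yang--Mills theories}, Phys. Lett. B \textbf{335} (1994), 364--370.

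\bibitem[GGW20]{GGW20} V. Gorbounov, O. Gwilliam and B. Williams, \textsl{Chiral differential operators via quantization of the holomorphic $\sigma$-model}, Ast\'erisque \textbf{419} (2020), arXiv:1610.09657.

\bibitem[GL21]{GL21} Z. Gui and S. Li, \textsl{Elliptic trace map on chiral algebras}, arXiv:2112.14572.

\bibitem[GW17]{GW17} R. Grady and B. Williams, \textsl{Homotopy RG flow and the non-linear $\sigma$-model}, arXiv:1710.05973.

\bibitem[JPZ26]{JPZ26} B. Jur\v{c}o, J. Pulmann and M. Zika, \textsl{Homotopies in Batalin--Vilkovisky formalism}, arXiv:2606.30965.

\bibitem[Kap99]{Kap99} M. Kapranov, \textsl{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[Kur65]{Kur65} M. Kuranishi, \textsl{New proof for the existence of locally complete families of complex structures}, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

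\bibitem[Li16]{Li16} S. Li, \textsl{Vertex algebras and quantum master equation}, arXiv:1612.01292.

\bibitem[LL16]{LL16} Q. Li and S. Li, \textsl{On the B-twisted topological sigma model and Calabi--Yau geometry}, J. Differential Geom. \textbf{102} (2016), arXiv:1402.7000.

\bibitem[Mn\"e06]{Mne06} P. Mn\"ev, \textsl{Notes on simplicial $BF$ theory}, arXiv:hep-th/0610326.

\bibitem[Rab17]{Rab17} E. Rabinovich, \textsl{A mathematical analysis of the axial anomaly}, arXiv:1711.11301.

\bibitem[Wet93]{Wet93} C. Wetterich, \textsl{Exact evolution equation for the effective potential}, Phys. Lett. B \textbf{301} (1993), 90--94.

\bibitem[Wil18]{Wil18} B. Williams, \textsl{Renormalization for holomorphic field theories}, arXiv:1809.02661.

\bibitem[Wit87]{Wit87} E. Witten, \textsl{Elliptic genera and quantum field theory}, Comm. Math. Phys. \textbf{109} (1987), 525--536.

\end{thebibliography}
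\end{document}
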